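\documentclass[a4paper,12pt,oneside]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Ce}{\mathcal{C}}
\newcommand{\Qe}{\mathcal{Q}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\VP}{\mathrm{VP}}
\newcommand{\WVP}{\mathrm{WVP}}
\newcommand{\SWVP}{\mathrm{SWVP}}
\newcommand{\PRP}{\mathrm{PRP}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\crit}{\mathrm{crit}}
\newcommand{\Gr}{\mathrm{Gr}}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof for the definable $\WVP$]{The Weak Vop\v enka Principle and $\Sigma_n$-strong cardinals: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
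We give a short, self-contained proof of the theorem of Bagaria and Wilson that, for $n\geq 2$, the Weak Vop\v enka Principle for $\Sigma_n$-definable classes holds if and only if there is a $\Sigma_n$-strong cardinal. All eight equivalent statements of their theorem are covered (Theorem \ref{main}), as is the version with parameters (Theorem \ref{bold}). The main step uses one ordinary ultrapower and no extender theory: any map $V_{\alpha+1}\to V_{\beta+1}$ that preserves the $\Pi_1$ properties of subsets, with $\alpha$ and $\beta$ of uncountable cofinality, is induced by an elementary embedding of the universe.
\end{abstract}

\maketitle

\section{Introduction}

Vop\v enka's Principle ($\VP$) forbids a full embedding of the ordered class of ordinals into the category of graphs. In ZFC it is a schema, and it can be cut into levels according to the complexity of the formulas allowed to define the embedding. By \cite{Ba,BCMR}, the levels correspond to supercompact, extendible and $C^{(n)}$-extendible cardinals.

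Reversing the order of the ordinals gives the Weak Vop\v enka Principle ($\WVP$) of Ad\'amek, Rosick\'y and Trnkov\'a \cite{ART}, which governs the reflectivity of limit-closed subcategories of locally presentable categories (see \cite[Chapter 6]{AR}). A variant, the Semi-Weak Vop\v enka Principle ($\SWVP$), appeared in \cite{AR2}. Wilson proved that the two are equivalent \cite{W1}, and that they hold exactly when $\OR$ is Woodin \cite{W2}. Bagaria and Wilson \cite[Theorem 5.11]{BW} then determined the strength of each level. For $n\geq2$, the $\Sigma_n$ and $\Pi_{n-1}$ fragments of $\WVP$, of $\SWVP$, and of their Product Reflection Principle ($\PRP$) all amount to the existence of a $\Sigma_n$-strong cardinal. This theorem has since been used in the study of structural reflection \cite{BL} and in model-theoretic characterizations of $\WVP$ \cite{BO,OW}.

The difficulty is to get large cardinals from $\WVP$. The proof in \cite{BW} passes from $\WVP$ to $\SWVP$, then to $\PRP$, and then extracts a system of ultrafilters from a homomorphism defined on a product. It checks completeness, normality and coherence, and analyses the direct limit of the ultrapowers. Wilson's proof \cite{W2} of the global equivalence is more direct. He equips power sets with operations and relations that mirror the extender axioms, and turns a homomorphism of these \emph{$\mathcal P$-structures} into an embedding by building a term model and proving \L o\'s's theorem for it. It is suggested in \cite{BW} that this method should also work level by level.

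In this note we prove the theorem of Bagaria and Wilson by a single cycle of implications, the same for all $n\geq 2$. The plan of the hard direction is Wilson's \cite{W2}: the structures live on power sets, restriction maps are homomorphisms, and any other homomorphism yields a large cardinal. What changes is the central step (Theorem \ref{rep}). We take as relations \emph{all} $\Pi_1$ properties of subsets of $V_\alpha$. A homomorphism then says just that an expansion of $V_\beta$ satisfies the $\Pi_1$ theory of an expansion of $V_\alpha$, so the former embeds into an ordinary, possibly ill-founded, ultrapower of the latter. The required model is the hull of $V_\beta$ in the corresponding ultrapower of $V$. That this hull is well-founded, and that it adds no elements to the sets in $V_\beta$, each follow by transferring one bounded formula. No extender axioms, direct limits or new form of \L o\'s's theorem are needed, and the implications from $\WVP$ to $\SWVP$ and from $\SWVP$ to $\PRP$ need no separate proofs.

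The model-theoretic ideas in this step are classical: embedding a structure into an ultrapower by means of its diagram (see \cite[Section 4.3]{CK}), and the link between $\Pi_1$ sentences and end extensions (see \cite{Fe}). The auxiliary facts of Sections \ref{prelim} and \ref{prp} are versions of known arguments, credited where they occur and proved in full. Beyond basic facts about ultrapowers, elementary embeddings and the L\'evy hierarchy, the only result we quote is Kunen's theorem.

\section{Preliminaries}\label{prelim}

We work in ZFC, so classes are definable, possibly with parameters. Fix $n\geq 2$. For $m\geq1$, the class $C^{(m)}$ of all $\theta$ with $V_\theta\preceq_{\Sigma_m}V$ is a closed unbounded, $\Pi_m$-definable class of uncountable cardinals \cite[Section 1]{Ba}. We write
$$C:=C^{(n-1)}.$$
If $\theta\in C$, then $\Pi_{n-1}$ formulas are absolute between $V_\theta$ and $V$. In particular, $V_\theta$ computes $C\cap\theta$ correctly. Also, for every $\Sigma_n$ formula $\varphi$,
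\begin{equation}\label{local}
\varphi(a)\quad\text{iff}\quad V_\theta\models\varphi(a)\text{ for some }\theta\in C\text{ with }a\in V_\theta.
\end{equation}
Recall that ``$W=V_\theta$'' is $\Pi_1$, that satisfaction in a set structure is $\Delta_1$, and that bounded quantifiers do not raise complexity.

\subsection{The principles for definable classes}
By a \emph{graph} we mean a non-empty set with a binary relation, written $\to$. \emph{Homomorphisms} of graphs, or of relational structures, are maps that preserve the relations (not necessarily their negations). The product $\prod S$ of a set $S$ of graphs carries the coordinatewise relation.

\begin{definition}[\cite{BW}]
Let $\Gamma$ be $\Sigma_n$ or $\Pi_{n-1}$, and let $P$ be a class. Below, ``definable'' means definable by a $\Gamma$ formula with parameters in $P$.
\begin{enumerate}
\item A \emph{counterexample to $\SWVP$} is a sequence $\langle G_\xi:\xi\in\OR\rangle$ of graphs in which a homomorphism from $G_\eta$ to $G_\xi$ exists if and only if $\xi\leq\eta$. It is a \emph{counterexample to $\WVP$} if these homomorphisms are moreover unique.
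\item $\Gamma(P)$-$\SWVP$ and $\Gamma(P)$-$\WVP$ say that no counterexample of the respective kind is definable.
\item $\Gamma(P)$-$\PRP$ says that each definable proper class $\Ce$ of graphs has a subset $S$ such that $\prod S$ maps homomorphically into every member of $\Ce$.
\end{enumerate}
We drop $P$ when it is empty, and use boldface for $P=V$. The schemas $\WVP$ and $\SWVP$ consist of the boldface statements for all $n$.
\end{definition}

Attaching a witness to each graph lowers the complexity of a sequence. This device comes from \cite[Section 4]{Ba}.

\begin{proposition}\label{pad}
Let $\langle G_\xi:\xi\in\OR\rangle$ be a sequence of graphs that is $\Sigma_n$-definable from $p$. There are graphs $H_\xi\cong G_\xi$ such that both $\langle H_\xi:\xi\in\OR\rangle$ and $\{H_\xi:\xi\in\OR\}$ are $\Pi_{n-1}$-definable from $p$.
\end{proposition}

\begin{proof}
Let the $\Sigma_n$ formula $\varphi(\xi,G,p)$ define the sequence. Call $t=\langle\xi,G,\theta,W\rangle$ a \emph{tag} if $\theta\in C$, $W=V_\theta$, $\xi,G,p\in W$, and $W$ satisfies
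$$\varphi(\xi,G,p)\ \wedge\ \neg\exists\theta'\in C\,\big(\xi,G,p\in V_{\theta'}\wedge V_{\theta'}\models\varphi(\xi,G,p)\big).$$
This is a $\Pi_{n-1}$ condition. By \eqref{local}, each ordinal $\xi$ is the first entry of exactly one tag $t_\xi$, whose second entry is $G_\xi$. Obtain $H_\xi$ from $G_\xi$ by renaming each vertex $v$ as $\langle v,t_\xi\rangle$. Since $t_\xi$ can be read off from any vertex of $H_\xi$, the statements ``$H=H_\xi$'' and ``$H=H_\xi$ for some $\xi$'' arise from the definition of a tag by adding bounded clauses and quantifiers.
\end{proof}

\subsection{Structures as graphs}
Structures with countably many relations can be replaced by graphs, by a theorem of Hedrl\'\i n and Pultr \cite{HP}. We include a construction so that its definability is evident.

Fix arities $r_k\geq1$ for $k<\omega$. For a structure $\fA=\langle B,R_k\rangle_{k<\omega}$ of this type, the vertex set of $\Gr(\fA)$ is the disjoint union of $\omega$, of $B$, and of the set of triples $(k,\vec a,m)$ with $\vec a=\langle a_0,\dots,a_{r_k-1}\rangle\in R_k$ and $m<r_k$. Give the elements of $B$ the \emph{colour} $2$, and give $(k,\vec a,m)$ the colour $k+3$. The edges are:
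\begin{itemize}
\item $0\to2$, and $m\to m+1$ for $m<\omega$;
\item $0\to v$ and $c\to v$, for each vertex $v$ of colour $c$;
\item $(k,\vec a,m)\to a_m$, and $(k,\vec a,m)\to(k,\vec a,m+1)$ if $m+1<r_k$.
\end{itemize}

\begin{proposition}\label{graphs}
The homomorphisms from $\fA$ to $\fA'$ are in bijection with those from $\Gr(\fA)$ to $\Gr(\fA')$.
\end{proposition}

\begin{proof}
A homomorphism $h$ of structures extends to one of graphs, which fixes $\omega$ pointwise and sends $(k,\vec a,m)$ to $(k,h(\vec a),m)$. We show that every graph homomorphism $g$ has this form.

Infinite walks start exactly at the vertices in $\omega$, so $g$ maps $\omega$ into $\omega$. The only $x,y,z\in\omega$ with $x\to y\to z$ and $x\to z$ are $0,1,2$. Thus $g$ fixes $0,1,2$, and by induction every $m<\omega$. The vertices of colour $c$ are the common successors of $0$ and $c$, so $g$ preserves colours. In particular $h:=g\restriction B$ maps into the universe of $\fA'$. The vertices of colour $k+3$ form disjoint paths with $r_k$ vertices each, so for $\vec a\in R_k$ there is $\vec b\in R'_k$ with $g(k,\vec a,m)=(k,\vec b,m)$ for all $m<r_k$. Finally, $b_m$ is the only successor of $(k,\vec b,m)$ of colour $2$, so $h(a_m)=b_m$.
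\end{proof}

\subsection{Strong cardinals}
In the notation $j:V\to M$ it is understood that $M$ is transitive and $j$ is elementary, possibly the identity. If $j$ is not the identity, its critical point $\crit(j)$ is the least rank of a set that it moves. For a class $A$ we put $j(A)=\bigcup_\alpha j(A\cap V_\alpha)$. So if $A$ is defined by $\varphi(x,p)$, then $j(A)$ is defined in $M$ by $\varphi(x,j(p))$.

\begin{definition}\label{strong}
\leavevmode
\begin{enumerate}
\item A cardinal $\kappa$ is \emph{$\Gamma$-strong} \cite{BW} if for every $\lambda$, and every class $A$ defined by a $\Gamma$ formula without parameters, some $j:V\to M$ with critical point $\kappa$ satisfies $V_\lambda\subseteq M$ and $A\cap V_\lambda\subseteq j(A)$.
\item For any class $A$, an embedding $j:V\to M$ is \emph{$(A,\lambda)$-strong} if $V_\lambda\subseteq M$ and $j(A)\cap V_\lambda=A\cap V_\lambda$. A cardinal $\kappa$ is \emph{$A$-strong} if for every $\lambda$ it is the critical point of such an embedding.
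\end{enumerate}
\end{definition}

\begin{proposition}\label{Cstrong}
Every $C$-strong cardinal $\kappa$ is $\Sigma_n$-strong.
\end{proposition}

\begin{proof}
Given $\lambda$, pick $\theta\in C^{(n)}$ above $\lambda$ and a $(C,\theta+1)$-strong $j:V\to M$ with critical point $\kappa$. Then $V_\theta^M=V_\theta$ and $M\models\theta\in C$. A true $\Sigma_n$ statement about an element of $V_\lambda$ holds in $V_\theta$, and therefore in $M$, by \eqref{local} applied in $M$.
\end{proof}

Kunen's theorem (see \cite[23.14]{Kan}) states that the identity is the only elementary embedding of $V_{\delta+2}$ into itself. Consequently,
\begin{equation}\label{kunen}
\text{if $j:V\to M$, $j(\delta)=\delta$ and $V_{\delta+2}\subseteq M$, then $j\restriction V_{\delta+2}=\mathrm{id}$.}
\end{equation}
The next fact is proved by the usual iteration argument (cf.\ \cite[26.7]{Kan}).

\begin{proposition}\label{iterate}
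Requiring also $j(\kappa)>\lambda$ changes neither of the cardinal notions in Definition \ref{strong}.
\end{proposition}

\begin{proof}
Take $j:V\to M$ as in the definition for $A$ and $\mu=\lambda+2$. Put $M_1=M$ and $M_{m+1}=j(M_m)$. As $j\restriction M_m$ is elementary from $M_m$ to $M_{m+1}$, each composite $j^m=j\circ\dots\circ j$ is an embedding $V\to M_m$ with critical point $\kappa$. By induction, $X\subseteq j(X)$ implies $X\subseteq j^m(X)$. This applies to $X=V_\mu$, to $X=A\cap V_\mu$, and in case (2) to $X=V_\mu\setminus A$. So each $j^m$ has the properties required of $j$. If $j^m(\kappa)\leq\lambda$ for all $m$, then $j$ fixes $\delta=\sup_m j^m(\kappa)\leq\lambda$, contrary to \eqref{kunen}.
\end{proof}

\section{The Product Reflection Principle}\label{prp}

The two arguments of this section follow \cite[Section 3]{BW}.

\begin{proposition}\label{toPRP}
If $\kappa$ is $\Pi_{n-1}$-strong, then $\Sigma_n(V_\kappa)$-$\PRP$ holds.
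\end{proposition}

\begin{proof}
Let $\Ce=\{G:\exists w\,\psi(G,w,p)\}$ be a class of graphs, where $\psi$ is $\Pi_{n-1}$ and $p\in V_\kappa$. Put $S=\Ce\cap V_\kappa$. Given $G\in\Ce$ with witness $w$, take $\lambda$ with $\langle G,w,p\rangle\in V_\lambda$. Apply Proposition \ref{iterate} to the class of all triples satisfying $\psi$. We get $j:V\to M$ with $\crit(j)=\kappa$, $j(\kappa)>\lambda$, $V_\lambda\subseteq M$ and $M\models\psi(G,w,p)$. Since $j(p)=p$, it follows that $G\in j(\Ce)\cap V^M_{j(\kappa)}=j(S)$. Hence $f\mapsto j(f)(G)$ is a homomorphism from $\prod S$ to $G$.
\end{proof}

\begin{proposition}\label{toSWVP}
$\Pi_{n-1}(P)$-$\PRP$ implies $\Sigma_n(P)$-$\SWVP$.
\end{proposition}

\begin{proof}
If $\Sigma_n(P)$-$\SWVP$ fails, Proposition \ref{pad} gives a counterexample $\langle H_\xi:\xi\in\OR\rangle$ whose range is $\Pi_{n-1}$-definable with parameters in $P$. The $H_\xi$ are distinct, so the range is a proper class. Let $S$ witness $\PRP$ for it, and let $\eta$ exceed the indices of all members of $S$. Then $H_\eta$ maps homomorphically into each member of $S$, hence into $\prod S$, hence into $H_{\eta+1}$. This is a contradiction.
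\end{proof}

\section{Homomorphisms and elementary embeddings}

Fix a class $A$. In this section $\alpha$ and $\beta$ range over the class $\Omega$ of ordinals of uncountable cofinality.

Consider the language with $\in$, a function symbol $\langle\cdot,\cdot\rangle$, and unary predicates $\dot A,\dot X_1,\dot X_2,\dots$. A formula is \emph{bounded} if its quantifiers have the form $\exists u\in v$ or $\forall u\in v$. A \emph{$\Pi_1$ sentence} is the universal closure of a bounded formula. Such sentences pass down from a transitive structure to its transitive substructures.

For $X_1,\dots,X_r\subseteq V_\alpha$, let $(V_\alpha;X_1,\dots,X_r)$ be the structure on $V_\alpha$ with the usual membership and ordered pairs, in which $\dot A$ denotes $A\cap V_\alpha$ and $\dot X_i$ denotes $X_i$. List the $\Pi_1$ sentences recursively as $\varphi_k$, $k<\omega$, and let $r_k\geq1$ be least such that $\varphi_k$ contains no $\dot X_i$ with $i>r_k$. Define
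$$\Qe_\alpha=\langle V_{\alpha+1},R_k\rangle_{k<\omega},\quad\text{where}\quad R_k=\{\vec X\in (V_{\alpha+1})^{r_k}:(V_\alpha;\vec X)\models\varphi_k\}.$$

The following theorem plays the role of Wilson's representation of homomorphisms of $\mathcal P$-structures \cite[Section 2]{W2}.

\begin{theorem}\label{rep}
The following are equivalent for $h:V_{\alpha+1}\to V_{\beta+1}$:
\begin{enumerate}
\item $h$ is a homomorphism from $\Qe_\alpha$ to $\Qe_\beta$.
\item There is an $(A,\beta)$-strong $j:V\to M$ with $j(\alpha)\geq\beta$ that \emph{induces} $h$, meaning that $h(X)=j(X)\cap V_\beta$ for all $X\subseteq V_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(2)$\Rightarrow$(1): A $\Pi_1$ sentence true in $(V_\alpha;\vec X)$ is true in the image of this structure under $j$. That image is transitive, and it has $(V_\beta;h(\vec X))$ as a transitive substructure.

\medskip

(1)$\Rightarrow$(2): Take a predicate $\dot X$ for every $X\subseteq V_\alpha$, in addition to $\dot A$. Let $\fA$ be the structure on $V_\alpha$ in which $\dot X$ denotes $X$, and let $\fB$ be the structure on $V_\beta$ in which $\dot X$ denotes $h(X)$. By (1), every $\Pi_1$ sentence true in $\fA$ is true in $\fB$. In other words, a bounded formula that is satisfied by some tuple in $\fB$ is satisfied by some tuple in $\fA$.

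Let $I$ be the set of all functions $s:V_\beta\to V_\alpha$. Whenever $\psi$ is bounded and $\fB\models\psi(y_1,\dots,y_k)$, form the set
$$\{s\in I:\fA\models\psi(s(y_1),\dots,s(y_k))\}.$$
This set is non-empty, because after identifying variables we may assume that the $y_i$ are distinct. Taking conjunctions shows that the family of these sets is closed under finite intersections. So some ultrafilter $U$ on $I$ contains them all. Bounded formulas are closed under negation, and thus for all bounded $\psi$ and all $\vec y$ in $V_\beta$,
\begin{equation}\label{transfer}
\fB\models\psi(\vec y)\quad\text{iff}\quad\fA\models\psi(s(\vec y))\text{ for $U$-almost all }s.
\end{equation}
For instance, given $y,z\in V_\beta$ and $m<\omega$, almost all $s$ satisfy $s(\langle y,z\rangle)=\langle s(y),s(z)\rangle$ and $s(m)=m$.

Let $i:V\to\langle N,E\rangle$ be the ultrapower embedding given by $U$. The relation $E$ is set-like, though it may be ill-founded. For $g:V_\alpha\to V$ and $y\in V_\beta$, let $[g,y]\in N$ be the element represented by $s\mapsto g(s(y))$. Let $H$ be the class of all $[g,y]$. It contains the range of $i$ (take $g$ constant) and the elements $e(y):=[\mathrm{id},y]$.

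\begin{claim}\label{elem}
$H$ is an elementary substructure of $N$.
\end{claim}

\begin{proof}[Proof of claim]
We apply the Tarski--Vaught test. Suppose that $N$ satisfies $\exists v\,\varphi(v,[g_1,y_1],\dots,[g_k,y_k])$. Choose $g:V_\alpha\to V$ such that $g(\langle x_1,\dots,x_k\rangle)$ is a witness to $\exists v\,\varphi(v,g_1(x_1),\dots,g_k(x_k))$ whenever there is one, tuples being iterated pairs. By \L o\'s's theorem, $[g,\langle y_1,\dots,y_k\rangle]$ is a witness in $N$.
\end{proof}

\begin{claim}\label{wf}
$E$ is well-founded on $H$.
\end{claim}

\begin{proof}[Proof of claim]
Suppose $[g_{m+1},y_{m+1}]\mathrel E[g_m,y_m]$ for all $m<\omega$. Take $g:V_\alpha\to V$ with $g(\langle m,x\rangle)=g_m(x)$, and put $z_m=\langle m,y_m\rangle$, so that $[g_m,y_m]=[g,z_m]$. Let
$$X=\{\langle u,v\rangle\in V_\alpha:g(u)\in g(v)\}.$$
By \eqref{transfer}, $\langle z_{m+1},z_m\rangle\in h(X)$ for all $m$. The set $w=\{z_m:m<\omega\}$ lies in $V_\beta$, as $\beta\in\Omega$, and in $\fB$ it satisfies the bounded formula
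$$w\neq\emptyset\ \wedge\ \forall v\in w\,\exists u\in w\ \dot X(\langle u,v\rangle).$$
So some $w'$ satisfies this formula in $\fA$. But then $g[w']$ is a non-empty set with no $\in$-minimal element.
\end{proof}

\begin{claim}\label{end}
For $y\in V_\beta$, the $E$-predecessors of $e(y)$ in $H$ are exactly the $e(x)$ with $x\in y$.
\end{claim}

\begin{proof}[Proof of claim]
If $x\in y$, then $e(x)\mathrel E e(y)$ by \eqref{transfer}. Conversely, suppose $[g,z]\mathrel E e(y)$, and let
$$X=\{\langle u,v\rangle\in V_\alpha:u=g(v)\}.$$
For almost all $s$ we have $\fA\models\exists u\in s(y)\ \dot X(\langle u,s(z)\rangle)$. By \eqref{transfer}, there is $x\in y$ with $\langle x,z\rangle\in h(X)$. By \eqref{transfer} again, $s(x)=g(s(z))$ for almost all $s$, that is, $e(x)=[g,z]$.
\end{proof}

By Claims \ref{elem} and \ref{wf}, $H$ has a transitive collapse $\pi:H\to M$, and $j=\pi\circ i:V\to M$ is elementary. Claim \ref{end} and $\in$-induction give $\pi(e(y))=y$ for all $y\in V_\beta$. Hence, for $y\in V_\beta$ and $X\subseteq V_\alpha$,
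$$y\in j(X)\quad\text{iff}\quad e(y)\mathrel E i(X)\quad\text{iff}\quad s(y)\in X\text{ for almost all }s.$$
Taking $X=V_\alpha$ shows that $V_\beta\subseteq j(V_\alpha)$, so $V_\beta\subseteq M$ and $\beta\leq j(\alpha)$. For arbitrary $X$, \eqref{transfer} for the predicate $\dot X$ gives $j(X)\cap V_\beta=h(X)$. For $X=A\cap V_\alpha$, \eqref{transfer} for the predicate $\dot A$ gives $j(A)\cap V_\beta=A\cap V_\beta$.
\end{proof}

Call $\Qe_\beta$ \emph{rigid} if the identity is its only endomorphism. We shall use the following observation. If $j$ fixes every element of $V_\beta$, then $j(X)\cap V_\beta=X\cap V_\beta$ for every set $X$.

\begin{corollary}\label{dichotomy}
\leavevmode
\begin{enumerate}
\item If $\Qe_\beta$ is rigid, then there is exactly one homomorphism from $\Qe_\alpha$ to $\Qe_\beta$ when $\alpha\geq\beta$, and none when $\alpha<\beta$.
\item If $h$ is an endomorphism of $\Qe_\beta$ other than the identity, then there is a least ordinal $\kappa(h)<\beta$ such that $h$ moves $\{\kappa(h)\}$. It is the critical point of an $(A,\beta)$-strong embedding.
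\end{enumerate}
\end{corollary}

\begin{proof}
(1) For $\alpha\geq\beta$, the identity embedding induces the homomorphism $X\mapsto X\cap V_\beta$. Now let $\alpha$ be arbitrary, and let $h:\Qe_\alpha\to\Qe_\beta$ be a homomorphism, induced by $j$ as in Theorem \ref{rep}. Since $j(\beta)\geq\beta$, the same $j$ induces an endomorphism of $\Qe_\beta$, which must be the identity. Evaluating it at singletons shows that $j$ fixes every element of $V_\beta$. So $h(X)=X\cap V_\beta$ for all $X$. Also $\alpha\geq\beta$, since otherwise $j(\alpha)=\alpha<\beta$.

(2) Let $j$ induce $h$. By the observation, $j$ moves an element of $V_\beta$, so $\crit(j)<\beta$. As $h(\{\nu\})=\{j(\nu)\}\cap V_\beta$ for $\nu<\beta$, we have $\kappa(h)=\crit(j)$.
\end{proof}

\section{The main theorem}

\begin{proposition}\label{key}
Assume $\Sigma_n(P)$-$\WVP$, and let $A$ be $\Pi_{n-1}$-definable with parameters in $P$. Then there is an $A$-strong cardinal.
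\end{proposition}

\begin{proof}
Form the structures $\Qe_\beta$ from $A$, and let $D$ be the class of $\beta\in\Omega$ for which $\Qe_\beta$ is rigid.

Suppose $D$ is a proper class, with increasing enumeration $\langle\beta_\xi:\xi\in\OR\rangle$. By Corollary \ref{dichotomy}(1) and Proposition \ref{graphs}, the graphs $G_\xi=\Gr(\Qe_{\beta_\xi})$ form a counterexample to $\WVP$. If $\theta\in C$ and $V_\theta$ contains the parameters of $A$, then $V_\theta$ computes $A\cap V_\theta$ correctly. It is therefore correct about $\Omega\cap\theta$ and, for $\beta\in\Omega\cap\theta$, about $\Qe_\beta$, its endomorphisms and its graph. So $G=G_\xi$ if and only if some such $V_\theta$ satisfies ``$G=\Gr(\Qe_\beta)$, where $\beta$ is the $\xi$-th element of $D$''. This definition is $\Sigma_n$ with parameters in $P$, contrary to our assumption. Hence $D$ is a set.

For each ordinal $\kappa$, let $B_\kappa$ be the class of $\beta\in\Omega$ such that $\kappa=\kappa(h)$ for some non-identity endomorphism $h$ of $\Qe_\beta$. Suppose every $B_\kappa$ is a set. Take $\beta>\sup D$ of cofinality $\omega_1$ and closed under $\kappa\mapsto\sup B_\kappa$. As $\Qe_\beta$ is not rigid, $\beta\in B_\kappa$ for some $\kappa<\beta$, whereas $\sup B_\kappa<\beta$. So some $B_\kappa$ is unbounded, and this $\kappa$ is $A$-strong by Corollary \ref{dichotomy}(2).
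\end{proof}

\begin{theorem}[Bagaria--Wilson]\label{main}
For $n\geq2$, the following statements are equivalent:
\begin{enumerate}
\item Some cardinal is $\Sigma_n$-strong.
\item Some cardinal is $\Pi_{n-1}$-strong.
\item $\Sigma_n$-$\PRP$.
\item $\Pi_{n-1}$-$\PRP$.
\item $\Sigma_n$-$\SWVP$.
\item $\Pi_{n-1}$-$\SWVP$.
\item $\Sigma_n$-$\WVP$.
\item $\Pi_{n-1}$-$\WVP$.
\end{enumerate}
\end{theorem}

\begin{proof}
We follow the cycle
$$(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)\Rightarrow(5)\Rightarrow(6)\Rightarrow(8)\Rightarrow(7)\Rightarrow(1).$$
Propositions \ref{toPRP}, \ref{toSWVP} and \ref{pad} give (2)$\Rightarrow$(3), (4)$\Rightarrow$(5) and (8)$\Rightarrow$(7), respectively. For (7)$\Rightarrow$(1), Proposition \ref{key} with $A=C$ yields a $C$-strong cardinal, which is $\Sigma_n$-strong by Proposition \ref{Cstrong}. The other four implications hold by definition.
\end{proof}

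Parameters require only a different choice of $A$.

\begin{theorem}[Bagaria--Wilson]\label{bold}
For $n\geq2$, the following statements are equivalent: the $\Sigma_n$-strong cardinals form a proper class; the $\Pi_{n-1}$-strong cardinals form a proper class; and each of the boldface versions of (3)--(8) in Theorem \ref{main}.
\end{theorem}

\begin{proof}
Use the same cycle. For (2)$\Rightarrow$(3), apply Proposition \ref{toPRP} to a $\Pi_{n-1}$-strong $\kappa$ with the given parameters in $V_\kappa$.

For (7)$\Rightarrow$(1), fix an ordinal $\gamma$ and let $A=C\cup\{\langle\gamma,\gamma\rangle\}$. By $\Sigma_n(\{\gamma\})$-$\WVP$ and Proposition \ref{key}, there is an $A$-strong cardinal $\kappa$. The pair $\langle\gamma,\gamma\rangle$ is the only element of $A$ that is not an ordinal. So for $\lambda>\gamma+2$, every $(A,\lambda)$-strong embedding is $(C,\lambda)$-strong and fixes $\gamma$. Thus $\kappa$ is $\Sigma_n$-strong by Proposition \ref{Cstrong}, and $\kappa>\gamma$ by \eqref{kunen}.
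\end{proof}

The schema ``$\OR$ is Woodin'' asserts that for every class $A$ there is an $A$-strong cardinal. We also recover the global equivalences of \cite{W2} and \cite{BW}.

\begin{corollary}
The following schemas are equivalent:
\begin{enumerate}
\item $\SWVP$.
\item $\WVP$.
\item $\OR$ is Woodin.
\item For every $n\geq2$, some cardinal is $\Sigma_n$-strong.
\end{enumerate}
\end{corollary}

\begin{proof}
(1)$\Rightarrow$(2) is trivial, and Propositions \ref{key} and \ref{Cstrong} give (2)$\Rightarrow$(3) and (3)$\Rightarrow$(4). Assume (4), so that $\Sigma_m$-$\WVP$ holds for all $m\geq 2$ by Theorem \ref{main}. Suppose $\Sigma_n(\{\gamma\})$-$\WVP$ fails for some ordinal $\gamma$. Using a universal $\Sigma_n$ formula, take the least such $\gamma$ and the least formula that defines a counterexample from it. This counterexample is definable without parameters, which is impossible. So $\Sigma_n(\{\gamma\})$-$\WVP$ holds for all $\gamma$. The proof of Theorem \ref{bold} then gives a proper class of $\Sigma_n$-strong cardinals, and hence $\mathbf{\Sigma_n}$-$\SWVP$.
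\end{proof}

\begin{thebibliography}{99}

\bibitem{AR2} J. Ad\'amek and J. Rosick\'y, \emph{On injectivity in locally presentable categories}, Trans. Amer. Math. Soc. 336 (1993), 785--804.

\bibitem{AR} J. Ad\'amek and J. Rosick\'y, \emph{Locally Presentable and Accessible Categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{ART} J. Ad\'amek, J. Rosick\'y and V. Trnkov\'a, \emph{Are all limit-closed subcategories of locally presentable categories reflective?}, Lecture Notes in Math. 1348, Springer, 1988, 1--18.

\bibitem{Ba} J. Bagaria, \emph{$C^{(n)}$-cardinals}, Arch. Math. Logic 51 (2012), 213--240.

\bibitem{BCMR} J. Bagaria, C. Casacuberta, A. R. D. Mathias and J. Rosick\'y, \emph{Definable orthogonality classes in accessible categories are small}, J. Eur. Math. Soc. 17 (2015), 549--589.

\bibitem{BL} J. Bagaria and P. L\"ucke, \emph{Patterns of structural reflection in the large-cardinal hierarchy}, arXiv:2210.07120.

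\bibitem{BW} J. Bagaria and T. M. Wilson, \emph{The Weak Vop\v enka Principle for definable classes of structures}, J. Symb. Log. 88 (2023), 145--168.

\bibitem{BO} W. Boney and J. Osinski, \emph{Model-theoretic characterizations of large cardinals (Re)$^2$visited}, arXiv:2505.15574.

\bibitem{CK} C. C. Chang and H. J. Keisler, \emph{Model Theory}, 3rd ed., North-Holland, 1990.

\bibitem{Fe} S. Feferman, \emph{Persistent and invariant formulas for outer extensions}, Compositio Math. 20 (1968), 29--52.

\bibitem{HP} Z. Hedrl\'\i n and A. Pultr, \emph{On full embeddings of categories of algebras}, Illinois J. Math. 10 (1966), 392--406.

\bibitem{Kan} A. Kanamori, \emph{The Higher Infinite}, 2nd ed., Springer, 2003.

\bibitem{OW} J. Osinski and T. M. Wilson, \emph{Model theory of class-sized logics}, arXiv:2604.21678.

\bibitem{W1} T. M. Wilson, \emph{Weak Vop\v enka's Principle does not imply Vop\v enka's Principle}, Adv. Math. 363 (2020); arXiv:1909.09333.

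\bibitem{W2} T. M. Wilson, \emph{The large cardinal strength of Weak Vop\v enka's Principle}, J. Math. Log. 22 (2022); arXiv:1907.00284.

\end{thebibliography}

\end{document}
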